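\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp Lloyd bounds for the Einstein-Born-Infeld-massive black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by the failure of the charged Lloyd bound near extremality, we ask how the late-time action growth $\Gamma$ of the WDW patch is limited by the mass $M$ and the ground-state mass $M_0$ at the same charge. For BI black holes in Einstein gravity with spherical or planar horizon, and in massive gravity with non-negative couplings up to quadratic order, we prove $\Gamma\le2(M^p-M_0^p)^{1/p}$, with $p=2$ for $d\ge5$ and $p=3$ for $d=4$. Both exponents are optimal. With higher non-negative massive terms we prove a bound with the optimal exponent $d-1$. The proofs apply to every electrodynamics whose electric field is an increasing concave function of the displacement. We also prove, under one sign condition, a Lloyd inequality previously checked numerically for these black holes, and show that it can fail without that condition.
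\end{abstract}

\maketitle

\section{Introduction}

Entropy counts the states available to a system, but it does not measure how hard a given state is to prepare. That is the role of complexity, which continues to grow long after equilibrium is reached. The interior of a black hole grows in the same way. This has led to two holographic conjectures, in which the complexity $\mathcal C$ is the volume of the Einstein-Rosen bridge \cite{SS} or the action $I$ of the Wheeler-DeWitt (WDW) patch \cite{CA1,CA2}. We use the second, $\mathcal C=I/\pi\hbar$, and write
\begin{equation}
\Gamma=\lim_{t\to\infty}\frac{dI}{dt}.
\end{equation}
The restriction to late times matters, since the limit can be approached from above \cite{Carmi}.

Following Lloyd \cite{Lloyd}, one expects the growth of complexity to be limited by the energy above the ground state. For charged black holes the proposal of Refs.~\cite{CA1,CA2} is
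\begin{equation}
\Gamma\le2\left[(M-\mu Q)-(M-\mu Q)_{\rm gs}\right]. \label{old}
\end{equation}
It is violated by Reissner-Nordstr\"om-AdS (RN-AdS) black holes \cite{CA2,Cai16,Couch} and by Born-Infeld (BI) black holes \cite{Tao}. Near extremality, $\Gamma$ is linear in the temperature while the excitation energy is quadratic, so the fixed-charge version $\Gamma\le2(M-M_0)$ fails too. The weaker inequality $\Gamma\le2M$ has been proved or tested in several settings \cite{Yang,CSW,Liu}, but it ignores the ground state.

BI electrodynamics \cite{BI} and dRGT massive gravity \cite{dRGT,Vegh} provide a broad family of exact solutions \cite{HEP} on which to study this question. The action growth is known for Einstein-BI \cite{CSW,Tao}, Maxwell-massive \cite{Pan} and BI-massive black holes \cite{Meng}. Between two horizons it is a difference of thermodynamic potentials in much greater generality \cite{Huang,Jiang}. For the BI-massive family, Hendi and Bahrami-Asl \cite{HB} proposed
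\begin{equation}
\Gamma\le2\Big[M-\mu Q-bB-\sum_{i\ne2}c_iC_i\Big]_{r_-}^{r_+}, \label{HB}
\end{equation}
and reported on numerical grounds that it always holds. Here $B=\partial M/\partial b$ and $C_i=\partial M/\partial c_i$ are conjugate to the BI parameter and the massive couplings. The right-hand side involves inner-horizon data rather than the energy of a ground state.

In this paper we prove bounds that contain only $M$ and $M_0$, the infimum of the masses of the solutions with a horizon and charge $Q$. We call the couplings \emph{non-negative} if $c_i\ge0$ for $i\neq2$ and $k+m^2c^2c_2\ge0$, in the notation of the next section. This includes Einstein gravity with $k=0,1$. For non-negative couplings and all $M>M_0$, $Q$ and $b$, we show that
\begin{align}
\Gamma&\le2\sqrt{M^2-M_0^2}, && d\ge5,\ \ c_i=0\text{ for }i\ge3, \label{A}\\
\Gamma&\le2\left(M^3-M_0^3\right)^{1/3}, && d=4, \label{B}\\
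\Gamma^{d-1}&\le2^{d+1}(d-1)\,M^{d-2}(M-M_0), && d\ge4,\ \ \text{all orders } c_i. \label{C}
\end{align}
All three vanish at the ground state, and the first two imply $\Gamma\le2M$. The right-hand side of (\ref{A}) is the exact rate found for small RN black holes in Refs.~\cite{CA1,CA2}. To our knowledge it has not been shown to be an upper bound, even for RN-AdS.

First we describe the solutions and their action growth, and settle (\ref{HB}). Next we prove (\ref{A})--(\ref{C}). Finally we show that their exponents cannot be lowered.

\section{Massive gravity with nonlinear electrodynamics}

We set Newton's constant to one and abbreviate $n=d-2$, $\kappa=d-3$, $N=d-1$, with $d\ge4$. The action is
\begin{equation}
I=\frac1{16\pi}\int d^dx\sqrt{-g}\Big[R+\frac{nN}{l^2}+4\mathcal L+m^2\sum_{i=1}^nc_i\,\mathcal U_i\Big].
\end{equation}
We take
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2h_{ij}dx^idx^j,
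\end{equation}
where $h_{ij}$ has constant curvature $k$ and volume $V$. The reference metric is ${\rm diag}(0,0,c^2h_{ij})$ with $c>0$, so the dRGT polynomials are $\mathcal U_i=(c/r)^i\,n!/(n-i)!$.

For a radial electric field $E$, Gauss's law gives the displacement $D=d\mathcal L/dE=q/r^n$. The charge is $Q=Vq/4\pi$, and we take $Q>0$. The energy density is $H/4\pi$, where $H=DE-\mathcal L=\int_0^DE\,dD$. In BI theory,
\begin{equation}
\mathcal L=b^2\Big(1-\sqrt{1-E^2/b^2}\Big),\qquad E=\frac{D}{\sqrt{1+D^2/b^2}}.
\end{equation}
We need only the following property:
\begin{equation}
E(D)\text{ is concave and non-decreasing on }[0,\infty),\quad E(0)=0,\quad 0<E'(0)<\infty. \label{class}
\end{equation}
The Maxwell, BI, logarithmic and exponential models all have it. Define
\begin{equation}
w(r)=QE,\qquad u(r)=\frac V{4\pi}r^nH,\qquad U(r)=\int_r^\infty u\,dr,\qquad Q\Phi(r)=\int_r^\infty w\,dr .
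\end{equation}
Thus $U$ is the field energy outside radius $r$, and $\Phi$ is the potential. The gravitational equation integrates, as in Ref.~\cite{HEP}, to
\begin{equation}
\frac{nV}{16\pi}r^\kappa f=\mathcal M(r)-M,\qquad \mathcal M=P+U,\qquad P=\sum_{j=1}^N\alpha_jr^j, \label{sol}
\end{equation}
where
\begin{equation}
\alpha_N=\frac{nV}{16\pi l^2},\qquad
\alpha_{N-i}=\frac V{16\pi}\Big[\frac{n!}{(N-i)!}\,m^2c^ic_i+nk\,\delta_{i2}\Big].
\end{equation}
Horizons are the roots of $\mathcal M(r)=M$, and so $M_0=\inf_{r>0}\mathcal M(r)$. The couplings are non-negative exactly when all $\alpha_j\ge0$.

By (\ref{class}), $E(D)=\int\min(D,\lambda)\,d\rho(\lambda)$, where $\rho$ is the positive measure on $(0,\infty]$ with $\rho((D,\infty])=E'(D)$. The functions $w,u,U$ are linear in $E$. They are therefore positive superpositions of the Coulomb profile, for which $U\propto r^{-\kappa}$ and $w=2u$, and of rescaled copies of one \emph{elementary profile}:
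\begin{equation}
\begin{array}{llll}
w=1,\quad & u=1-\tfrac12r^n,\quad & U=1-r+\dfrac1{n^2-1}+\dfrac{r^N}{2N}\quad & (r\le1),\\[3mm]
w=r^{-n}, & u=\tfrac12r^{-n}, & U=\dfrac{r^{-\kappa}}{2\kappa} & (r\ge1).
\end{array} \label{elem}
\end{equation}
Each profile, and hence each superposition, satisfies
\begin{equation}
ru'=n(u-w),\qquad u\le w\le2u. \label{ec}
\end{equation}
These inequalities are energy conditions, which in four dimensions also follow from causality \cite{RT}. They show that $U$ is convex and that $r^nu$ is non-decreasing. The latter gives $\kappa U\ge ru$, and so
\begin{equation}
r^\kappa U\ \text{ is non-decreasing}. \label{mono}
\end{equation}

\section{Action growth of the WDW patch}

Let $r_+$ be the largest root of $f$, assumed simple, and let $r_-$ be the next one. The patch does not reach any deeper horizon. Subscripts $\pm$ denote values at $r_\pm$, and $\mu=\Phi_+$. We use the boundary and joint terms of Ref.~\cite{LMPS}, with no electromagnetic boundary term.

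The curvature scalar obeys $r^nR=-(r^nf')'-n(r^\kappa f)'+n\kappa kr^{n-2}$. With (\ref{sol}), the on-shell Lagrangian per unit $t$ and $r$ becomes
\begin{equation}
-\frac V{16\pi}(r^nf')'-\mathcal M'+P'+(w-u)=-\frac V{16\pi}(r^nf')'+w .
\end{equation}
At late times this is integrated over $[r_-,r_+]$, and the joints add $\frac V{16\pi}[r^nf']_{r_-}^{r_+}$. Hence
\begin{equation}
\Gamma=\int_{r_-}^{r_+}w\,dr=Q(\Phi_--\Phi_+). \label{rate2}
\end{equation}
If there is no inner horizon, then $U(0)\le M$. The inner joint is replaced by the surface term $-\frac V{16\pi}(r^nf'+2nr^\kappa f)$ at $r\to0$, which gives
\begin{equation}
\Gamma=\int_0^{r_+}w\,dr+2\,[M-U(0)]. \label{rate1}
\end{equation}
For BI theory these are the known rates \cite{CSW,Tao,Meng}.

When there is an inner horizon, put
\begin{equation}
\Delta=U_--U_+=P_+-P_-,\qquad \gamma=\Gamma/2 .
\end{equation}
Integrating (\ref{ec}) gives, for couplings of any sign,
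\begin{equation}
\Delta/2\le\gamma\le\Delta. \label{basic}
\end{equation}
Likewise $Q\Phi\le2U$. Inserting this at the lower endpoint of (\ref{rate2}) or (\ref{rate1}), we find for any couplings and any number of horizons
\begin{equation}
\Gamma\le2\,(M-M_{\rm n})-\mu Q, \label{any}
\end{equation}
where $M_{\rm n}=\inf P\le0$ is the neutral ground-state mass.

We can now decide (\ref{HB}). In BI theory $b\,\partial_bH=2H-DE$, so $bB+Q\Phi=2U$ at each horizon. Also $\sum_{i\ne2}c_iC_i=P-\alpha_Nr^N-\alpha_\kappa r^\kappa$. Thus (\ref{HB}) is equivalent to
\begin{equation}
\Gamma\le2\Delta+2\big[\alpha_Nr^N+\alpha_\kappa r^\kappa\big]_{r_-}^{r_+}. \label{HB2}
\end{equation}
By (\ref{basic}), this holds strictly whenever $k+m^2c^2c_2\ge0$, whatever the signs of the other $c_i$.

Without that condition it can fail. Take $d=4$, $V=4\pi$, $l=1$, $m^2cc_1=4$, $k+m^2c^2c_2=-1$, $Q^2=15/128$ and $M=23/128$. As $b\to\infty$ we have $2\mathcal M=r^3+2r^2-r+Q^2/r$, which is convex, and the horizons are $r_-=1/4$ and $r_+=1/2$. Then $\Gamma=15/64$, while the right-hand side of (\ref{HB2}) is $6/64$. Both roots are simple, so the violation persists for large finite $b$.

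From here on the couplings are non-negative. Then $\mathcal M$ is strictly convex, and there are at most two horizons.

It suffices to prove (\ref{A})--(\ref{C}) when there are two. To see this, take a solution with one horizon and add a Coulomb term $\epsilon r^{-\kappa}$ to $U$ at fixed $M$. This preserves (\ref{class}) and does not decrease $M_0$. For small $\epsilon>0$ an inner horizon appears. As $\epsilon\to0$, we have $r_-\to0$ and $\epsilon r_-^{-\kappa}=M-\mathcal M(r_-)\to M-U(0)$. The added term contributes $2\epsilon(r_-^{-\kappa}-r_+^{-\kappa})$ to (\ref{rate2}), which therefore tends to (\ref{rate1}). The bounds pass to the limit.

\section{Ground state and square-root bound}

Assume the hypotheses of (\ref{A}), and regard $P$ and $U$ as functions of $X=r^\kappa$. Then $\kappa\ge2$, and $P$ is a non-negative combination of powers $X^\beta$ with $\beta\ge1$. A bar denotes the mean of the two horizon values, so that $M=\bar P+\bar U$. Since $\gamma\le\Delta<M$, we may define
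\begin{equation}
\tanh\eta=\frac\gamma M,\qquad \tanh\eta_0=\tau=\frac{X_+-X_-}{X_++X_-}.
\end{equation}
Then $\sqrt{M^2-\gamma^2}=M\cosh\eta-\gamma\sinh\eta$. The bound (\ref{A}) will follow if we find a point $X_*$ with
\begin{equation}
\mathcal M(X_*)\le M\cosh\eta-\gamma\sinh\eta. \label{goal}
\end{equation}

We begin with the field energy and estimate $J_X=\bar U-U(\bar X)$. From (\ref{ec}),
\begin{equation}
\frac{d^2(XU)}{dX^2}=-\frac n\kappa\,\psi,\qquad \psi=\frac{2u-w}{\kappa r^{\kappa-1}},\qquad \int_{X_-}^{X_+}\psi\,dX=2(\Delta-\gamma).
\end{equation}
The Coulomb profile has $\psi=0$. The elementary profile has $\kappa\psi=\max(0,\,X^{-(\kappa-1)/\kappa}-X^{2/\kappa})$, which is convex because $\kappa\ge2$. So $\psi$ is convex for every model obeying (\ref{class}).

The mean of $XU$ over the two horizons is $\bar X(\bar U-\tau\Delta/2)$. Taylor's formula about $\bar X$ therefore gives
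\begin{equation}
\bar X\Big(J_X-\frac{\tau\Delta}2\Big)=-\frac n{2\kappa}\int_0^{\tau\bar X}(\tau\bar X-z)\big[\psi(\bar X+z)+\psi(\bar X-z)\big]dz .
\end{equation}
The first factor of the integrand decreases with $z$, and the second is non-decreasing by convexity. By Chebyshev's integral inequality, the integral is at most $\tau\bar X(\Delta-\gamma)$. Since $n/\kappa\le3/2$, we obtain
\begin{equation}
J_X\ge\frac\tau4(3\gamma-\Delta)\ge\frac{\tau\gamma^2}{2\Delta}. \label{JX}
\end{equation}
The last step is $(\Delta-\gamma)(2\gamma-\Delta)\ge0$, which follows from (\ref{basic}). Combining (\ref{JX}) with (\ref{mono}), we have for every $\xi\ge0$
\begin{equation}
U\Big(\frac{\bar X}{\cosh\xi}\Big)\le\cosh\xi\,\Big(\bar U-\frac{\tau\gamma^2}{2\Delta}\Big). \label{Ub}
\end{equation}

Next we treat the gravitational part. We claim that for $0\le\xi\le\eta_0$,
\begin{equation}
P\Big(\frac{\bar X}{\cosh\xi}\Big)\le\bar P\cosh\xi-\frac{(P_+-P_-)\sinh^2\xi}{2\tau\cosh\xi}. \label{Pb}
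\end{equation}
This is linear in $P$, so take $P=X^\beta$ and scale $\bar X$ to one. The claim then reads
\begin{equation}
\pi_+z_+^{\beta-1}+\pi_-z_-^{\beta-1}\ge1,\qquad z_\pm=(1\pm\tau)\cosh\xi,\qquad
\pi_\pm=\frac{1\pm\tau}2\Big(\cosh^2\xi\mp\frac{\sinh^2\xi}\tau\Big).
\end{equation}
The weights $\pi_\pm$ are non-negative and add up to one. As $\beta\ge1$, Jensen's inequality reduces the claim to
\begin{equation}
\ln\cosh\xi+\pi_+\ln(1+\tau)+\pi_-\ln(1-\tau)\ge0 .
\end{equation}
The weights are affine in $\cosh^2\xi$, so the left-hand side is concave in $\cosh^2\xi$. At $\xi=0$ it equals $\frac12\sum_\pm(1\pm\tau)\ln(1\pm\tau)\ge0$. At $\xi=\eta_0$ it vanishes, because $\pi_\pm=1/2$ there. This proves (\ref{Pb}).

If $\eta\le\eta_0$, choose $X_*=\bar X/\cosh\eta$. Adding (\ref{Ub}) and (\ref{Pb}) at $\xi=\eta$ gives
\begin{equation}
\mathcal M(X_*)\le M\cosh\eta-\frac{\tau\gamma^2\cosh\eta}{2\Delta}-\frac{\Delta\sinh^2\eta}{2\tau\cosh\eta}.
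\end{equation}
The two subtracted terms add up to at least twice their geometric mean, which is $\gamma\sinh\eta$. Hence (\ref{goal}) holds.

If $\eta>\eta_0$, choose $X_*=\bar X/\cosh\eta_0=\sqrt{X_+X_-}$ and write
\begin{equation}
M\cosh\eta-\gamma\sinh\eta=\frac{e^\eta P_-+e^{-\eta}P_+}2+F(\eta),\qquad
F(\xi)=\frac{e^\xi(U_--\gamma)+e^{-\xi}(U_++\gamma)}2 .
\end{equation}
The first term is at least $\sqrt{P_+P_-}$, which is at least $P(X_*)$ by the Cauchy-Schwarz inequality. By (\ref{basic}) and (\ref{mono}), we have $U_--\gamma\ge U_+$ and $U_++\gamma\le U_-\le e^{2\eta_0}U_+$. So $F$ is non-decreasing for $\xi\ge\eta_0$, and
\begin{equation}
F(\eta)\ge F(\eta_0)=\bar U\cosh\eta_0+\Big(\frac\Delta2-\gamma\Big)\sinh\eta_0
\ge\bar U\cosh\eta_0-\frac{\gamma^2}{2\Delta}\sinh\eta_0\ge U(X_*).
\end{equation}
The last two steps use $(\Delta-\gamma)^2\ge0$ and (\ref{Ub}). Again (\ref{goal}) holds, and the proof of (\ref{A}) is complete.

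For the Maxwell field, the same bound holds for all non-negative couplings and all $d\ge4$. In that case $\gamma=\Delta$ and $\sqrt{U_+U_-}=U(X_*)$ at $X_*=\sqrt{X_+X_-}$, so
\begin{equation}
M^2-\gamma^2=(U_++P_-)(U_-+P_+)\ge\Big(\sqrt{U_+U_-}+\sqrt{P_+P_-}\Big)^2\ge\mathcal M(X_*)^2\ge M_0^2. \label{Max}
\end{equation}

\section{Four dimensions and higher massive terms}

For the remaining bounds we work with $r$ itself. Write $r_\pm=r_m\pm h$ and
\begin{equation}
J=\bar U-U(r_m)=\frac12\int_{r_-}^{r_+}(h-|r-r_m|)\,U''\,dr .
\end{equation}
Since $P$ is convex and non-negative,
\begin{equation}
M-M_0\ge J,\qquad M\ge U_- . \label{MJ}
\end{equation}
We shall prove, for an arbitrary interval $[r_-,r_+]$ and with $2\gamma=\int_{r_-}^{r_+}w\,dr$, that
\begin{equation}
\gamma^N\le K\,J\,U_-^{\,n},\qquad K=2\ \ (d=4),\qquad K=4N\ \ (d\ge4). \label{key}
\end{equation}
The quantities $\gamma$, $J$ and $U_-$ are linear in the profile. By H\"older's inequality, (\ref{key}) is therefore preserved under positive superposition. It is also invariant under rescaling, so only the elementary profile (\ref{elem}) has to be checked. The Coulomb profile is covered by the case $r_-\ge1$. For $r_-<1$ we put $s=1-r_-$.

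We start with $d=4$. Here $U''=rw^2$, and $U_-=\frac12+\frac s2+\frac{s^2}2-\frac{s^3}6$ for $r_-<1$. There are three cases.

(i) If $r_-\ge1$, then $U=1/2r$ on the interval. With $y=r_-/r_+$ we have $\gamma=(1-y)U_-$ and $J=\gamma(1-y)/[2(1+y)]$. Hence $\gamma^3/(2JU_-^2)=1-y^2\le1$.

(ii) If $r_-<1\le r_m$, compare with the Coulomb profile $U=1/2r$ on $[\hat r,r_+]$, where $\hat r=1/(1+s)$. Its quantities, marked by hats, satisfy (\ref{key}) by (i). Both profiles have $2\gamma=1+s-1/r_+$, and $U_--\hat U_-=s^2(3-s)/6\ge0$. Moreover $r_+\ge1+s$, so $r_++r_-$ and $r_++\hat r$ are both at least $2$. Therefore
\begin{equation}
J-\hat J=\frac{s^2(3-s)}{12}-\frac{\hat r-r_-}{(r_++r_-)(r_++\hat r)}\ge\frac{s^2(3-s)}{12}-\frac{s^2}{4(1+s)}\ge0,
\end{equation}
and (\ref{key}) follows.

(iii) If $r_m\le1$, then $w=1$ on the left half of the interval. Let $\omega\le1$ be the mean of $w$ on the right half, so that $2\gamma=h(1+\omega)$. The left half contributes $h^2(r_-/4+h/6)\ge r_mh^2/6$ to $J$. On the right half, both $r_+-r$ and $w^2$ are non-increasing. The Chebyshev and Cauchy-Schwarz inequalities then give a contribution of at least $r_mh^2\omega^2/4$. Thus $J\ge r_mh^2(2+3\omega^2)/12$.

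Also $U_-\ge\frac12+\frac s2+\frac{s^2}3\ge\frac5{12}+\frac{5s}6$, which gives $U_-^2\ge25s/18$. Finally $h\le s$ implies $h\le sr_m$. Combining these estimates,
\begin{equation}
16JU_-^2\ge\tfrac{50}{27}h^3(2+3\omega^2)\ge2h^3(1+\omega)^2\ge8\gamma^3,
\end{equation}
where we used $(1+\omega)^2\le\frac56(2+3\omega^2)$. This proves (\ref{key}) with $K=2$.

To deduce (\ref{B}), put $x=M_0/M$. If $x\ge3/4$, then (\ref{MJ}) and (\ref{key}) give
\begin{equation}
M^3-M_0^3=(1+x+x^2)M^2(M-M_0)\ge2JU_-^2\ge\gamma^3 .
\end{equation}
If $x<3/4$, put $v=U_+/M$, so that $\gamma\le P_+=(1-v)M$. For $v\ge1/2$ we have $(\gamma/M)^3+x^3<1/8+27/64<1$. For $v<1/2$, evaluate $\mathcal M$ at $r=\sigma r_+$, with $\sigma=\sqrt{U_+/P_+}<1$. Convexity of $P$, with $P(0)=0$, and (\ref{mono}) give $M_0\le\sigma P_++U_+/\sigma$. That is, $x^2\le4v(1-v)$, and so
\begin{equation}
(\gamma/M)^3+x^3\le(1-v)^3+3v(1-v)=1-v^3\le1 .
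\end{equation}
This completes the proof of (\ref{B}).

Now let $d$ be arbitrary. If $r_m\le1$, then $\gamma\le h\le sr_m$. On the left half of the interval, $U''(r_-+z)=\frac n2(r_-+z)^\kappa\ge\frac n2(r_mz/h)^\kappa$. Hence
\begin{equation}
J\ge\frac{n\,h^N}{4N\,s^\kappa},\qquad U_-^{\,n}\ge\Big(s+\frac1{n^2-1}\Big)^n\ge\frac{s^\kappa}n,
\end{equation}
and their product gives (\ref{key}) with $K=4N$.

If $r_m\ge1$, we show that $\gamma^2\le8JU_-$. This suffices, because $\gamma\le U_-$ and $8\le4N$. Both sides vanish at $h=0$. At fixed $r_m$, the quantity $U_-$ increases with $h$, while $dJ/dh=(u_--u_+)/2$ and $d\gamma/dh\le w_-$. It is therefore enough to verify
\begin{equation}
2U_-(u_--u_+)\ge\gamma\,w_- . \label{ode}
\end{equation}
For $r_-\ge1$, this reduces to $u_+/u_-\le U_+/U_-$, which is clear from (\ref{elem}). For $r_-<1$ we have $w_-=1$ and $2U_-\ge s+1/\kappa$, together with
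\begin{equation}
2(u_--u_+)=(1-r_-^n)+(1-r_+^{-n}),\qquad 2\gamma=s+\frac{1-r_+^{-\kappa}}\kappa .
\end{equation}
Now $1-r_+^{-n}\ge1-r_+^{-\kappa}$. Also $(s+1/\kappa)(1-r_-^n)\ge s$, because $(1+\kappa s)(1-s)^n\le1$. These two inequalities give (\ref{ode}). So (\ref{key}) holds in every dimension, and with (\ref{MJ}) it yields (\ref{C}).

\section{Critical charge and sharpness}

Consider first spherical Einstein-BI black holes with $l,b\to\infty$. Then $\mathcal M\to\alpha_\kappa X+A/X$ for a constant $A\propto Q^2$. In this limit $M_0=2\sqrt{\alpha_\kappa A}$ and
\begin{equation}
\Gamma=2\alpha_\kappa(X_+-X_-)=2\sqrt{M^2-M_0^2}
\end{equation}
for every $M>M_0$. The roots and the minimum of $\mathcal M$ converge in the limit. So the right-hand side of (\ref{A}) is the smallest function of $M$ and $M_0$ that bounds $\Gamma$ for all $l$ and $b$. In particular, no exponent $p<2$ is possible.

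Next take $P=\alpha_1r+\alpha_Nr^N$ with $\alpha_1>0$. In $d=4$ this is spherical Einstein gravity. In higher dimensions it arises for $k=0$ when only $c_{d-2}$ is non-zero and positive, for example $c_3$ in $d=5$ or $c_4$ in $d=6$. Near the origin, the BI field has
\begin{equation}
u=bQ-\frac{Vb^2}{4\pi}r^n+O(r^{2n}),\qquad w=bQ+O(r^{2n}).
\end{equation}
At the critical charge $bQ=\alpha_1$, known in four dimensions as $bQ=1/2$ \cite{CSW,Tao}, the linear term of $\mathcal M$ cancels. By convexity $\mathcal M$ is then increasing, so $M_0=U(0)$ and there is one horizon. Equations (\ref{sol}) and (\ref{rate1}) give
\begin{equation}
M-M_0=\Big(\alpha_N+\frac{Vb^2}{4\pi N}\Big)r_+^N+O(r_+^{2n+1}),\qquad \Gamma=bQ\,r_++O(r_+^N).
\end{equation}
Thus $\Gamma$ vanishes like $(M-M_0)^{1/(d-1)}$. The exponents in (\ref{B}) and (\ref{C}) therefore cannot be lowered, even at the cost of a larger constant. The same example shows that (\ref{A}) is false for BI theory in $d=4$, and that its restriction on the higher $c_i$ cannot simply be dropped. The factor $2$ in (\ref{B}) is also optimal, since $\Gamma\to2M$ as $Q\to0$.

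\section{Conclusion}

We have bounded the late-time complexity growth of Einstein-BI-massive black holes in terms of their mass and the ground-state mass at the same charge. In the family $\Gamma\le2(M^p-M_0^p)^{1/p}$, linear subtraction of the ground state is $p=1$ and is false, while the bound $2M$ is $p=\infty$. For non-negative couplings up to quadratic order, the smallest exponent valid throughout the class is $2$ for $d\ge5$ and $3$ for $d=4$. For couplings of either sign we obtained (\ref{any}). We also found that (\ref{HB}) holds when $k+m^2c^2c_2\ge0$ and can fail otherwise.

The familiar subclasses follow as limits. For Einstein-Maxwell-massive black holes with any non-negative couplings, and in particular for RN-AdS black holes with $k=0,1$, Eq.~(\ref{Max}) gives
\begin{equation}
\frac{d\mathcal C}{dt}\le\frac2{\pi\hbar}\sqrt{M^2-M_{\rm ext}^2(Q)},\qquad d\ge4,
\end{equation}
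at late times. Einstein-BI black holes with $k=0,1$ obey the same bound for $d\ge5$, and the cubic bound (\ref{B}) for $d=4$.

We do not claim that the constant in (\ref{C}) is optimal. Nor have we found the best exponent for every individual choice of couplings, such as planar BI black holes in $d=4$. It would be interesting to settle these points, and to learn whether the square-root bound extends to rotating black holes.

\begin{thebibliography}{99}
\bibitem{SS} D. Stanford and L. Susskind, arXiv:1406.2678.
\bibitem{CA1} A. R. Brown, D. A. Roberts, L. Susskind, B. Swingle and Y. Zhao, arXiv:1509.07876.
\bibitem{CA2} A. R. Brown, D. A. Roberts, L. Susskind, B. Swingle and Y. Zhao, arXiv:1512.04993.
\bibitem{Carmi} D. Carmi, S. Chapman, H. Marrochio, R. C. Myers and S. Sugishita, arXiv:1709.10184.
\bibitem{Lloyd} S. Lloyd, Nature \textbf{406}, 1047 (2000).
\bibitem{Cai16} R.-G. Cai, S.-M. Ruan, S.-J. Wang, R.-Q. Yang and R.-H. Peng, arXiv:1606.08307.
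\bibitem{Couch} J. Couch, W. Fischler and P. H. Nguyen, arXiv:1610.02038.
\bibitem{Tao} J. Tao, P. Wang and H. Yang, arXiv:1703.06297.
\bibitem{Yang} R.-Q. Yang, arXiv:1610.05090.
\bibitem{CSW} R.-G. Cai, M. Sasaki and S.-J. Wang, arXiv:1702.06766.
\bibitem{Liu} H.-S. Liu, H. L\"u, L. Ma and W.-D. Tan, arXiv:1910.10723.
\bibitem{BI} M. Born and L. Infeld, Proc. R. Soc. Lond. A \textbf{144}, 425 (1934).
\bibitem{dRGT} C. de Rham, G. Gabadadze and A. J. Tolley, arXiv:1011.1232.
\bibitem{Vegh} D. Vegh, arXiv:1301.0537.
\bibitem{HEP} S. H. Hendi, B. Eslam Panah and S. Panahiyan, arXiv:1508.01311.
\bibitem{Pan} W.-J. Pan and Y.-C. Huang, arXiv:1612.03627.
\bibitem{Meng} K. Meng, arXiv:1810.02208.
\bibitem{Huang} H. Huang, X.-H. Feng and H. L\"u, arXiv:1611.02321.
\bibitem{Jiang} J. Jiang, arXiv:1810.00758.
\bibitem{HB} S. H. Hendi and B. Bahrami-Asl, arXiv:1810.04792.
\bibitem{RT} J. G. Russo and P. K. Townsend, arXiv:2601.07789 and arXiv:2612.29819.
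\bibitem{LMPS} L. Lehner, R. C. Myers, E. Poisson and R. D. Sorkin, arXiv:1609.00207.
\end{thebibliography}

\end{document}
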